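\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{question}[equation]{Question}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[equation]{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\newcommand{\Gm}{\mathbb G_m}
\renewcommand{\L}{\mathbb L}
\renewcommand{\P}{\mathbb P}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\on}[1]{\operatorname{#1}}
\newcommand{\nr}{\mathrm{nr}}
\newcommand{\KS}{K_0(\on{Stacks}_{\C})}

\title[Motivic classes and stable rationality]{Motivic classes of finite groups, unramified cohomology of degree four, and stable rationality}
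\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a finite group. We prove that non-zero unramified cohomology of degree $4$ forces the class of $BG$ in the Grothendieck ring of stacks to differ from $1$. This was known in degrees $2$ and $3$. We also prove that failure of stable rationality alone does not force it: there is a finite solvable group with $\set{BG}=1$ whose complex field of invariants is not retract rational. This answers a question of Totaro.
\end{abstract}

\maketitle

\section{Introduction}
Let $V$ be a faithful complex representation of a finite group $G$. The stable birational type of $V/G$ depends only on $G$, and $BG$ is called stably rational, or retract rational, when $V/G$ is. Either property makes the unramified cohomology groups
\[H^i_{\nr}(BG):=H^i_{\nr}(\C(V)^G/\C,\Q/\Z),\qquad i\geq 1,\]
vanish. D.~Saltman \cite{Sa} found groups with $H^2_{\nr}(BG)\neq 0$, and E.~Peyre \cite{Pe} found groups with $H^2_{\nr}(BG)=0$ and $H^3_{\nr}(BG)\neq0$.

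T.~Ekedahl \cite{E1,E2} attached another invariant to $G$, the class $\set{BG}$ in the Grothendieck ring of stacks. He proved that $\set{BG}\neq1$ if $H^2_{\nr}(BG)\neq0$. F.~Scavia \cite{Sc} obtained the same conclusion from $H^3_{\nr}(BG)\neq0$, using the description of this group by integral Hodge classes due to J.-L.~Colliot-Th\'el\`ene and C.~Voisin \cite{CTV}. He left the higher degrees open. The strongest possible statement of this kind is one half of an equivalence proposed by B.~Totaro \cite[\S9]{To}.

\begin{question}\label{question}
If $BG$ is not stably rational, must $\set{BG}\neq1$ in $\KS$?
\end{question}

Our first result extends Scavia's theorem to degree $4$.

\begin{thm}\label{thmA}
Let $G$ be a finite group such that $H^i_{\nr}(BG)\neq0$ for some $1\leq i\leq4$. Then $\set{BG}\neq1$ in $K_0(\on{Stacks}_k)$ for every field $k$ of characteristic zero.
\end{thm}

The proof derives a cohomological decomposition of the diagonal modulo each prime from $\set{BG}=1$. A cohomological decomposition need not lift to Chow groups \cite{Ot}, so we also use a special model of $V/G$ whose $K_0$ embeds in cohomology. For $i\geq5$ we obtain the statement only under a finiteness conjecture for Chow groups; see Remark \ref{bass}.

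Our second result shows that the hypothesis of Theorem \ref{thmA} cannot be weakened to the failure of stable, or even retract, rationality.

\begin{thm}\label{thmB}
There is a finite solvable group $G$, of order $2^a3^b$, such that $\set{BG}=1$ in $\KS$ and $BG$ is not retract rational over $\C$.
\end{thm}

\begin{cor}
The answer to Question \ref{question} is negative.
\end{cor}

The group is a power of a fibre product $\Gamma_2\times_H\Gamma_3$, where $\Gamma_\ell$ is an extension of $H$ by an $\ell$-group and all three groups have class $1$. To compute its class, we use that isomorphic permutation lattices give isomorphic tori, and hence relations in the Grothendieck ring. This observation is due to Ganz \cite{Ga}; see also E.~Becerra and E.~Lupercio \cite[\S2]{BL}. The construction uses compactness, so we have no explicit value for $a$ and $b$.

The obstruction to retract rationality comes from two symbols, of orders $2$ and $3$, over valued fields of residue characteristic $3$. As long as both have non-zero reduction, both reductions are unramified. This recalls the examples of Colliot-Th\'el\`ene and M.~Ojanguren \cite{CTO}, although here the product of the two classes is zero. For varieties whose failure of retract rationality is not seen by the diagonal, see E.~Fiammengo and M.~L\"uders \cite{FL}.

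\section{The Grothendieck ring of stacks}\label{prelim}
The ring $K_0(\on{Stacks}_k)$ is generated by the $k$-stacks of finite type with affine stabilizers. The relations are the scissor relations, and $\set{\mc E}=\L^r\set{\mc X}$ for a vector bundle $\mc E\to\mc X$ of rank $r$, where $\L=\set{\A^1}$. It is the localization of $K_0(\on{Var}_k)$ at $\L$ and all $\L^n-1$ \cite[Theorem 1.2]{E1}.

From now on we work over $\C$. Let $\on{Fil}^n\subset K_0(\on{Var}_\C)[\L^{-1}]$ be spanned by the $\set Y\L^{-m}$ with $\dim Y-m\leq n$; smooth projective $Y$ suffice. The ring $\KS$ maps to the completion for this filtration. We will use that finite subgroups of $\on{GL}_3(\C)$, and hence their products, have class $1$ \cite[Theorem 2.4]{Ma}.

For a finite group $H$, let $R(H)$ be the ring defined in the same way from stacks over $BH$, \emph{tensored with $\Q$}. The product is the fibre product, and $R(1)=\KS\otimes\Q$. Group homomorphisms induce pull-back maps of $R(1)$-algebras. Forgetting the map to $BH$ gives an $R(1)$-linear map $\int\colon R(H)\to R(1)$. If $Y$ is an $H$-variety, $\set Y\in R(H)$ denotes the class of $[Y/H]$.

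\begin{lemma}\label{gerbe}
Let $\mc Z$ be a stack over $BH$, and let $\mc Z'\to\mc Z$ be a $\mu_n$-gerbe. If $\mc Z'$ has a line bundle $L$ on which $\mu_n$ acts faithfully, then $\set{\mc Z'}=\set{\mc Z}$ in $R(H)$.
\end{lemma}

\begin{proof}
The bundle $L^{\otimes n}$ descends to $\mc Z$. The $\Gm$-torsor of $L$ over $\mc Z'$ is isomorphic, as a stack over $\mc Z$, to that of $L^{\otimes n}$. Divide by $\L-1$.
\end{proof}

The next lemma allows us to compute with rational coefficients. Its proof is the usual one for $\delta$-rings.

\begin{lemma}\label{torsion}
If $x\in\KS$ maps to $1$ in $R(1)$, then $x^N=1$ for some $N\geq1$.
\end{lemma}

\begin{proof}
We first show that every torsion element $y\in K_0(\on{Var}_\C)$ is nilpotent. Let $ny=0$ with $n>1$, and let $p$ be a prime dividing $n$. Give $K_0(\on{Var}_\C)^2$ the group law
\[(a,a')+(b,b')=\Big(a+b,\ a'+b'+\sum_{0<i<p}\tfrac1p\tbinom pi a^ib^{p-i}\Big).\]
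For quasi-projective $Y$, the pair $(\set Y,\set{Y^p/C_p})$ satisfies the scissor relations for this law. It therefore defines a homomorphism $a\mapsto(a,\theta(a))$. From $ny=0$ we get $n\theta(y)+\frac{n^p-n}{p}y^p=0$, and multiplying by $y$ gives $\frac np y^{p+1}=0$. Nilpotence follows by induction on $n$.

Torsion elements of a localization of $K_0(\on{Var}_\C)$ are then nilpotent as well. Hence the ideal $I=(x-1)$ of $\Z[x]$ is finite and nilpotent, and $1+I$ is a finite group.
\end{proof}

\section{Codimension three cycles and unramified cohomology}
We first choose a model of $V/G$. The combination of destackification with semi-orthogonal decompositions follows \cite{BLS}.

\begin{prop}\label{model}
There is a smooth projective variety $X$ birational to $V/G$ such that $K_0(X)$ is finitely generated and $\on{ch}\colon K_0(X)\to H^*(X,\Q)$ is injective.
\end{prop}

\begin{proof}
Apply the destackification algorithm of D.~Bergh and D.~Rydh \cite[Theorem B]{BR}, \cite{Be} to $\mc X_0=[\P(V\oplus\C)/G]$. It gives a sequence $\mc X_n\to\dots\to\mc X_0$ of smooth stacks, each with a family of smooth divisors $D^j$ having normal crossings. The coarse space $X$ of $\mc X_n$ is smooth and projective. Each step is a root construction along some $D^j$, or a blow-up in a smooth centre having normal crossings with the $D^j$. By construction, a centre is either an intersection of some $D^j$, or the locus where a certain invariant is maximal (the divisorial index of \cite{BR}, or a conormal invariant of \cite{Be}). These invariants depend only on the stabilizer of a point, its tangent representation, and the divisors through the point with their normal characters.

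Write $\mc X_i=[Y_i/(G\times T_i)]$ with $T_i$ a torus. A blow-up leaves $T_i$ unchanged. The $r$-th root of a divisor with equation $s$ adds a factor $\Gm$, and replaces $Y_i$ by
\[\set{(y,\lambda,z): \lambda\in\mc O(D^j)_y\setminus0,\ z\in\A^1,\ s(y)=z^r\lambda}.\]
A \emph{stratum} of $Y_i$ is a connected component of $Y_i^I\cap\bigcap_{j\in J}D^j$, where $I\subset G\times T_i$ is a finite subgroup and $J$ may be empty. Strata are smooth and $T_i$-stable. The scheme-theoretic intersection of two strata is a disjoint union of strata.

Every component $C$ of a centre is a stratum. Indeed, take for $I$ the stabilizer of a general point of $C$, and for $J$ the divisors through it. The resulting stratum contains $C$. Its general point has the same invariants as that of $C$, so it lies in $C$.

We claim that $D^b([Z/(H\times T_i)])$ has a full exceptional collection whenever $Z$ is a stratum and $H\subset G$ preserves $Z$. For $i=0$ this holds because $Z$ is the projective space of a representation of $H$. The inductive step has two cases.
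\begin{itemize}
\item Suppose that we blow up $C$. A new stratum not contained in the exceptional divisor is the blow-up of an old stratum $Z$ along $Z\cap C$. Any other is the projectivization of a subbundle of the normal bundle of $C$, over an old stratum contained in $C$.
\item Suppose that we take a root of $D^j$. The quotient stack of a new stratum is the root stack of that of an old stratum $Z$ along $Z\cap D^j$, or the gerbe of roots of $\mc O(D^j)$ over that of an old stratum contained in $D^j$.
\end{itemize}
The semi-orthogonal decompositions for blow-ups, projective bundles, root stacks and root gerbes \cite{BS,IU} now give the claim.

In particular, $K_0(\mc X_n)$ is free of finite rank, with non-degenerate Euler form. For $\pi\colon\mc X_n\to X$ we have $\pi_*\pi^*=\on{id}$, so $K_0(X)$ embeds in $K_0(\mc X_n)$. If $\on{ch}(x)=0$, then $\chi(\pi^*x,y)=\chi(x,\pi_*y)=0$ for all $y$ by Riemann--Roch, whence $x=0$.
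\end{proof}

The link between $H^4_{\nr}$ and torsion cycles of codimension $3$ used below goes back to Voisin \cite{Voi}. Cohomology groups with a Tate twist are motivic cohomology groups.

\begin{prop}\label{nilp}
Let $X$ be as in Proposition \ref{model}, of dimension $d$, and let $p$ be a prime. If $\gamma\in CH^d(X\times X)$ acts as zero on $H^*(X,\F_p)$, then $\gamma$ is locally nilpotent on $H^i_{\nr}(X,\Q_p/\Z_p)$ for $1\leq i\leq4$.
\end{prop}

\begin{proof}
Call an abelian group $A$ with an action of $\gamma$ \emph{small} if it is finitely generated and $\gamma$ is nilpotent on $A/p$. The latter means that $\gamma^n\to0$ on $A\otimes\Z_p$. Thus subquotients and extensions of small groups are small. If $A$ is small, $\gamma$ is locally nilpotent on $A\otimes\Q_p/\Z_p$ and on the $p$-primary torsion $A\set p$. The groups $H^j(X,\Z)$ are small, because $H^j(X,\Z)/p\subset H^j(X,\F_p)$. So $\gamma$ is locally nilpotent on $H^*(X,\Q_p/\Z_p)$.

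We show that $CH^2(X)$ and $CH^3(X)$ are small. The spectral sequence from motivic cohomology to $K$-theory comes from a tower of modules over connective algebraic $K$-theory, an oriented theory which surjects onto Chow groups \cite{DL}. A lift of $\gamma$ to this theory therefore acts on the spectral sequence, and acts through $\gamma$ on motivic cohomology. By Grothendieck--Riemann--Roch, its action on the lattice $K_0(X)\subset H^*(X,\Q)$ is the restriction of a block triangular operator whose diagonal blocks are given by $\gamma$. Its characteristic polynomial is thus a power of the variable modulo $p$, and $K_0(X)$ is small.

The kernel of the surjection $CH^j(X)\to\on{gr}^jK_0(X)$ is killed by $(j-1)!$ \cite[Example 15.3.6]{Fu}. Hence $CH^2(X)$ is small. Since $H^1(X,\Z(1))=\C^*$ supports no differential, the spectral sequence gives an equivariant exact sequence
\[H^3(X,\Z(2))/2\to CH^3(X)\to\on{gr}^3K_0(X)\to0.\]
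The first group embeds in $H^3(X,\F_2)$ by the Merkurjev--Suslin theorem. Hence $CH^3(X)$ is small.

By the norm residue theorem \cite{Voe}, the motivic complex $\Q_p/\Z_p(i-1)$ is the truncation in degrees $\leq i-1$ of its \'etale counterpart. We get an exact sequence, compatible with correspondences,
\[H^i(X,\Q_p/\Z_p)\to H^i_{\nr}(X,\Q_p/\Z_p)\to H^{i+1}(X,\Q_p/\Z_p(i-1)).\]
It suffices to prove local nilpotence on the last group. That group is zero for $i\leq2$, and is $CH^2(X)\otimes\Q_p/\Z_p$ for $i=3$. For $i=4$ we have
\[0\to H^5(X,\Z(3))\otimes\Q_p/\Z_p\to H^5(X,\Q_p/\Z_p(3))\to CH^3(X)\set p\to0.\]
As $CH^*(X)_\Q$ is finite-dimensional, a non-zero multiple $N\Delta_X$ of the diagonal is a sum of external products \cite{Ki}. Therefore $N\cdot H^5(X,\Z(3))$ lies in the image of the divisible group $CH^2(X)\otimes\C^*$, and the group on the left is zero. The group on the right has been dealt with.
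\end{proof}

\section{Proof of Theorem \ref{thmA}}

\begin{prop}\label{diagonal}
Suppose that $\set{BG}=1$ in $\KS$. Let $X$ be a smooth projective model of $V/G$, of dimension $d$, and let $p$ be a prime. Then some $\gamma\in CH^d(X\times X)$ acts as zero on $H^*(X,\F_p)$, and as the identity on $H^i_{\nr}(X,\Q/\Z)$ for all $i\geq1$.
\end{prop}

\begin{proof}
We have $\L^d\set{BG}=\set{[V/G]}$. The stack $[V/G]$ and the variety $X$ have a common open subset whose complements have dimension $<d$. Passing to the completion, we find that
\begin{equation}\label{leading}
\set X\L^{-d}-1\in\on{Fil}^{-1}.
\end{equation}

Let $\mc M$ be the idempotent complete category of motives whose correspondences are the classes of algebraic cycles in cohomology modulo $p$. We use covariant motives, with $M(\P^1)=\mathbf 1\oplus\mathbf 1(1)$. The morphism groups of $\mc M$ are finite, so the Krull--Schmidt theorem holds and $K_0(\mc M)$ is free on the indecomposable objects. By Bittner's presentation \cite{Bi} and the blow-up formula, there is a homomorphism
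\[K_0(\on{Var}_\C)[\L^{-1}]\to K_0(\mc M),\qquad \set Y\L^{-m}\mapsto[M(Y)^\vee(m)]=[M(Y)(m-\dim Y)],\]
for $Y$ smooth and projective. By (\ref{leading}), $[M(X)]-[\mathbf 1]$ is a linear combination of classes $[M(Y)(j)]$ with $j\geq1$.

Fix $x\in X(\C)$. Each indecomposable summand of the motive $(X,\Delta_X-X\times x)$ is then a summand of some $M(Y)(j)$ with $j\geq1$. Lifting the inclusions and projections to cycles, we obtain
\[\Delta_X=X\times x+\sum_a g_ah_a+\gamma\quad\text{in }CH^d(X\times X).\]
Here $\gamma$ is homologically trivial modulo $p$, and each $g_ah_a$ factors through an integral Chow motive $M(Y)(j)$ with $j\geq1$. Such a composite acts on $H^i_{\nr}(X,\Q/\Z)=H^0(X,\mc H^i)$ through $H^{-j}(Y,\mc H^{i-j})=0$. The correspondence $X\times x$ also acts as zero when $i\geq1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
An equality $\set{BG}=1$ over $k$ holds over a finitely generated subfield, and hence over $\C$. Take $X$ as in Proposition \ref{model}. By Propositions \ref{nilp} and \ref{diagonal}, the identity of $H^i_{\nr}(X,\Q_p/\Z_p)$ is locally nilpotent for $1\leq i\leq4$ and all $p$. So these groups vanish, contrary to the hypothesis.
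\end{proof}

\begin{rmk}\label{bass}
The motivic Bass conjecture predicts that $CH^*(Y)/p$ is finite for $Y$ smooth and projective over a finitely generated field of characteristic zero. If so, Theorem \ref{thmA} holds for all $i\geq1$. Indeed, one may then take for $\mc M$ the category of Chow motives modulo $p$ over a finitely generated field over which $x$ is defined and (\ref{leading}) holds. The resulting $\gamma$ is divisible by $p$, so $H^i_{\nr}(BG)$ has no $p$-torsion. We have no unconditional proof for $i\geq5$.
\end{rmk}

\section{Permutation lattices and normal subgroups of coprime orders}
Let $A(H)$ be the Burnside ring of a finite group $H$, tensored with $\Q$. The marks $S\mapsto|S^K|$ identify it with a product of copies of $\Q$ indexed by the conjugacy classes of subgroups $K$. The corresponding idempotent $\varepsilon_K$ is a combination of the sets $H/K'$ with $K'\subset K$. There is a ring homomorphism $A(H)\to R(H)$, $S\mapsto\set S$.

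A group is \emph{cyclic mod $p$} if it has a normal $p$-subgroup with cyclic quotient. We use two facts about finite $H$-sets $S$ and $S'$.
\begin{itemize}
\item (Conlon \cite[\S81]{CR}) $\Z_p[S]\cong\Z_p[S']$ if and only if $S$ and $S'$ have the same marks at all subgroups that are cyclic mod $p$.
\item (Jacobinski \cite{Ja}) If this holds for all $p$, then $\Z[S]^n\cong\Z[S']^n$ for some $n\geq1$.
\end{itemize}

\begin{prop}\label{burnside}
If $K\subset H$ is not cyclic mod $p$ for any $p$, then $\varepsilon_K$ maps to zero in $R(H)$.
\end{prop}

\begin{proof}
For an $H$-set $S$, define $Q_S\in A(H)[t]$ recursively by $t^{|S|}=\sum_J\on{Ind}_{H_J}^HQ_J$. Here $J$ runs over the subsets of $S$ modulo $H$, and $H_J$ is the stabilizer of $J$. Stratifying $\A^S$ by supports gives $\set{\Gm^S}=Q_S(\L)$. By induction on $|S|$, the mark of $Q_S$ at a subgroup $K'$ is $\prod_O(t^{|O|}-1)$, the product being over the $K'$-orbits in $S$; compare \cite[Lemma 2.2]{BL}.

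By the two facts above, a non-zero multiple of $\varepsilon_K$ equals $S-S'$ with $\Z[S]\cong\Z[S']$. Then $\Gm^S\cong\Gm^{S'}$ equivariantly, so $Q_S(\L)=Q_{S'}(\L)$ in $R(H)$. This is Ganz's argument. We need the same equality with $\L$ replaced by $\L^q$, for every prime $q\nmid|H|$.

Since $\set{BC_q}=1$, the forgetful map $R(H\times C_q)\to R(H)$ sends a finite set $\Omega$ to $\Omega/C_q$. For $K'\subset H$, one checks on orbits that
\[q\,|(\Omega/C_q)^{K'}|=|\Omega^{K'}|+(q-1)|\Omega^{K'\times C_q}|.\]
Comparing marks, we get $q\,Q_{S\times C_q}(t)/C_q=Q_S(t)^q+(q-1)Q_S(t^q)$, and likewise for $S'$. The tori $\Gm^{S\times C_q}$ and $\Gm^{S'\times C_q}$ are equivariantly isomorphic. Hence $Q_S(\L^q)=Q_{S'}(\L^q)$.

Let $g\in\Z[t]$ be the mark of $Q_S-Q_{S'}$ at $K$. It is non-zero, because $|S|=|S'|$ and the coefficient of $t^{|S|-1}$ is $|S'^K|-|S^K|$. We have shown that $g(\L^q)\varepsilon_K=0$ for infinitely many $q$. A common root of these polynomials $g(t^q)$ is zero or a root of unity. Their greatest common divisor in $\Q[t]$ therefore takes an invertible value at $\L$.
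\end{proof}

\begin{prop}\label{coprime}
Let $N$ and $N'$ be normal subgroups of a finite group $G$, of coprime orders. Then, in $R(1)$,
\[\set{BG}=\set{B(G/N)}+\set{B(G/N')}-\set{B(G/NN')}.\]
\end{prop}

\begin{proof}
Let $\epsilon_p(G)\in A(G)$ be the sum of the $\varepsilon_K$ with $K$ cyclic mod $p$. It is the only combination $\sum n_K\,G/K$, with all $K$ cyclic mod $p$, whose marks at the subgroups cyclic mod $p$ equal $1$. By Conlon's theorem and passage to coinvariants, this description is preserved by $\Omega\mapsto\Omega/N$. Thus $\epsilon_p(G/N)=\sum n_K\,G/KN$. Put
\[c_p(G):=\textstyle\int\epsilon_p(G)=\sum n_K\set{BK}.\]

Suppose that $p\nmid|N|$. Write $K=P\rtimes C$, with $P$ a $p$-group and $C$ cyclic of order prime to $p$. Then $K\cap N$ commutes with $P$ and lies in $C$. So it is central, and a faithful character of $K/P$ is faithful on it. By Lemma \ref{gerbe}, $\set{BK}=\set{B(KN/N)}$. Therefore
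\begin{equation}\label{deflate}
c_p(G)=c_p(G/N)\qquad\text{if }p\nmid|N|.
\end{equation}
For $p\nmid|G|$ this gives $c_p(G)=1$; in that case $\epsilon_p(G)$ is the sum over the cyclic subgroups. A group which is cyclic mod two different primes is cyclic. Proposition \ref{burnside} thus yields
\[\set{BG}-1=\sum_p\,(c_p(G)-1).\]
Each prime $p$ fails to divide one of $|N|$ and $|N'|$. By (\ref{deflate}), the required identity holds for each $c_p$, and we sum over $p$.
\end{proof}

\section{Three central products}
Let $\ell\in\set{2,3}$. Let $E_2\subset\on{SL}_2$ be the quaternion group. Let $E_3\subset\on{SL}_3$ be the Heisenberg group of order $27$, generated by $\on{diag}(1,\omega,\omega^2)$ and a cyclic permutation matrix. We identify $\bar E_\ell:=E_\ell/\mu_\ell$ with $\mu_\ell^2$. An $\bar E_\ell$-torsor over a field $K\supset\C$ is then a pair $x,y\in K^*/\ell$. It lifts to $E_\ell$ if and only if the symbol algebra $(x,y)$ splits, that is, $\set{x,y}=0$ in $K_2(K)/\ell$.

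Let $\Delta\subset\on{GL}_\ell$ be one of the following groups: the binary tetrahedral group $\tilde A_4$ or the binary octahedral group $\tilde S_4$ if $\ell=2$, and $\mu_3\wr S_3$ if $\ell=3$. Each contains $E_\ell$. Put
\[D(\Delta):=(E_\ell\times\Delta)/\mu_\ell,\]
with $\mu_\ell$ embedded diagonally. The projection $D(\Delta)\to\bar E_\ell$ has kernel $\Delta$, and the diagonal of $E_\ell$ gives a section $\sigma$. In $R(\bar E_\ell)$, set
\[e=\set{BE_\ell},\qquad f=1-e,\qquad d(\Delta)=\set{BD(\Delta)}.\]

\begin{prop}\label{gadgets}
We have $d(\tilde S_4)=1$. For each of the three groups $\Delta$, and all $n\geq0$, we have $\int d(\Delta)^n=1$.
\end{prop}

\begin{proof}
The pull-backs of $E_\ell$ and $D(\Delta)$ to $E_\ell$ are $E_\ell\times\mu_\ell$ and $E_\ell\times\Delta$. Hence $e^2=e$ and $e\,d(\Delta)=e$. Also $\int f=\set{B\bar E_\ell}-\set{BE_\ell}=0$. Write $a\equiv b$ if $fa=fb$. It suffices to show that $d(\Delta)\equiv u$ for some $u\in R(1)$, with $u=1$ for $\tilde S_4$. Indeed, then $d(\Delta)^n=1+(u^n-1)f$.

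Call a stack over $B\bar E_\ell$ \emph{split} if, on each piece of a stratification, the pull-back to $BE_\ell$ carries a non-zero proper subbundle of the standard bundle $\C^\ell$. Lemma \ref{gerbe}, applied to the determinant of the subbundle, shows that split stacks are $\equiv0$.

The group $D(\Delta)$ acts on $\ell\times\ell$ matrices by $M\mapsto gMh^{-1}$. The locus of non-zero singular matrices is split, by taking images. Thus
\begin{equation}\label{matrices}
(\L^{\ell^2}-1)\,d(\Delta)\equiv\set{\on{GL}_\ell/\Delta}.
\end{equation}

\emph{The group $\mu_3\wr S_3$.} Let $Y$ be the variety of unordered decompositions $\C^3=L_1\oplus L_2\oplus L_3$. Then $\on{GL}_3/\Delta$ is the locus with non-zero coordinates in the vector bundle $\bigoplus L_i^{\otimes3}$ on $Y$. Any other non-zero vector singles out one of the lines, so $\set{\on{GL}_3/\Delta}\equiv(\L^3-1)\set Y$. A non-scalar operator on $\C^3$ with a repeated eigenvalue determines a non-zero proper subspace: the image of its nilpotent part, or else its simple eigenline. The operators with distinct eigenvalues are open both in $\on{End}(\C^3)$ and in the bundle of diagonal operators on $Y$. Counting them in both ways gives $\L^9-\L\equiv(\L^3-\L)\set Y$. With (\ref{matrices}), this settles the case $\ell=3$.

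For $\ell=2$, (\ref{matrices}) becomes
\[(\L^3+\L^2+\L+1)\,d(\Delta)\equiv\set{\on{PGL}_2/\bar\Delta},\qquad\bar\Delta=A_4\text{ or }S_4.\]
Identify $\on{PGL}_2$ with $\on{SO}(W)$, where $W=\mathfrak{sl}_2$. The conic of isotropic lines in $W$ is $\P(\C^2)$, so a variety mapping equivariantly to it is split. Let $\mc S$ be the $5$-dimensional space of traceless self-adjoint operators on $W$. A self-adjoint operator which is not semisimple determines an isotropic line, the image of the last non-zero power of its nilpotent part. So loci of such operators are split.

\emph{The group $\tilde A_4$.} The variety $\on{PGL}_2/A_4$ is the orbit of $\on{diag}(1,\omega,\omega^2)$ in $\P(\mc S)$. This is the quadric $\on{tr}(s^2)=0$ without its nilpotent points. Separate the diagonal and off-diagonal entries in the orthogonal frame fixed by $\bar E_2$. The quadric becomes $xy+q(w)=0$, where $x,y$ are invariant and $q$ is equivariantly isomorphic to the form on $W$. The part $x\neq0$ is a $3$-dimensional representation. The rest is a point together with a variety over the conic. Hence $\set{\on{PGL}_2/A_4}\equiv\L^3+1$.

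\emph{The group $\tilde S_4$.} The variety $Y=\on{PGL}_2/S_4$ parametrizes unordered decompositions of $W$ into three orthogonal lines. Let $Y_1$ parametrize those with one marked line. The non-isotropic lines $L\subset W$ have class $\equiv\L^2+\L+1$. The orthogonal decompositions of $L^\perp$ correspond to the non-nilpotent points of the projective line of traceless self-adjoint operators on $L^\perp$. Hence $\set{Y_1}\equiv(\L^2+\L+1)(\L+1)$.

Let $\mc S^\circ\subset\mc S$ consist of the operators with distinct eigenvalues. Stratify by multiplicities of eigenvalues, first in $\mc S$ and then in the rank $2$ bundle of traceless diagonal operators on $Y$. This gives
\begin{align*}
\L^5&\equiv1+(\L-1)(\L^2+\L+1)+\set{\mc S^\circ},\\
\L^2\set Y&=\set Y+(\L-1)\set{Y_1}+\set{\mc S^\circ}.
\end{align*}
So $\set{\mc S^\circ}\equiv\L^3(\L^2-1)$ and $\set Y\equiv\L^3+\L^2+\L+1$. Therefore $d(\tilde S_4)\equiv1$.
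\end{proof}

\section{Construction of the group}
Using an isomorphism $\C\cong\overline{\Q}_3$, fix a valuation $v$ of $\C$ with value group $\Q$ and residue field $\overline{\F}_3$. Call a valued extension $K$ of $\C$ \emph{admissible} if its value group is again $\Q$, and write $\tilde K$ for its residue field. For $x\in K^*$, choose $c\in\C^*$ with $v(c)=v(x)$, and let $\on{sp}(x)$ be the residue of $x/c$. This gives a well-defined homomorphism $K^*/\ell\to\tilde K^*/\ell$. It respects the Steinberg relation, because $-1$ is an $\ell$-th power. So we also have
\[\on{sp}\colon K_2(K)/\ell\to K_2(\tilde K)/\ell.\]

Let $C$ be the elliptic curve with $j$-invariant $1$. It has good reduction at every valuation of $\C$, and its reduction $\tilde C$ at $v$ is ordinary. Put $A=C\times C$ and $F=\C(A)$. The reduction $\tilde A=\tilde C\times\tilde C$ defines an admissible valuation on $F$, with $\tilde F=\overline{\F}_3(\tilde A)$.

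We need the following result from the theory of rigid elements; see A.~Topaz \cite[\S3]{Tp} for a proof and for its history.

\begin{thm}\label{rigid}
Let $K$ be a field, and let $g,h\colon K^*/\set{\pm1}\to\F_\ell$ be homomorphisms with $g(x)h(1-x)=h(x)g(1-x)$ for all $x\neq0,1$. Then there is a valuation of $K$, possibly trivial, on whose units $g$ and $h$ are linearly dependent.
\end{thm}

The next lemma is a form of Bogomolov's principle that unramified Brauer classes come from finite groups; compare \cite{BT}.

\begin{lemma}\label{symbols}
Let $\ell\in\set{2,3}$. There are $x_0,y_0,\dots,x_n,y_n\in F^*/\ell$, with $n\geq1$, spanning a subgroup $V_\ell$, with the following properties.
\begin{enumerate}
\item[(a)] $\on{sp}\set{x_0,y_0}\neq0$, and $\set{x_j,y_j}=0$ for $j\geq1$.
\item[(b)] Let $\phi\colon V_\ell\to\tilde F(z)^*/\ell$ be a homomorphism with $\set{\phi x_j,\phi y_j}=0$ for all $j\geq1$. Then $\set{\phi x_0,\phi y_0}$ comes from $K_2(\tilde F)/\ell$.
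\end{enumerate}
\end{lemma}

\begin{proof}
We choose $x_0,y_0$ in $H^1(A,\mu_\ell)=\on{Pic}(A)[\ell]\subset F^*/\ell$. The map $\on{sp}$ sends this group onto $\on{Pic}(\tilde A)[\ell]\subset\tilde F^*/\ell$. For $\ell=3$, a point of order $3$ on $\tilde C$ gives a function which is not a cube. Its pull-backs $\tilde x,\tilde y$ from the two factors satisfy $d\log\tilde x\wedge d\log\tilde y\neq0$, so $\set{\tilde x,\tilde y}\neq0$. For $\ell=2$, the $6$-dimensional space $H^2(\tilde A,\mu_2)$ is spanned by cup products. The kernel of its map to $\on{Br}(\tilde F)$ is $\on{NS}(\tilde A)/2$, of dimension $4$. In both cases we can arrange that $\on{sp}\set{x_0,y_0}\neq0$.

Let $w$ be any valuation of $F$. Then $A$ extends to an abelian scheme over $\mc O_w\cap\C$, and so do its $\mu_\ell$-torsors. By properness, $\on{Spec}\mc O_w$ maps to this scheme. Hence $x_0$ and $y_0$ come from $H^1_{\mathrm{fppf}}(\mc O_w,\mu_\ell)$, that is, they are represented by $w$-units.

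For linear forms $g,h$ on $F^*/\ell$, put $(g\wedge h)(x,y)=g(x)h(y)-h(x)g(y)$. By Theorem \ref{rigid}, the compact set of pairs $(g,h)$ with $(g\wedge h)(x_0,y_0)\neq0$ is covered by the open sets $(g\wedge h)(x,1-x)\neq0$. Choose a finite subcover, given by $x_1,\dots,x_n$, and put $y_j=1-x_j$. Then (a) holds. Moreover, if $g,h$ are linear forms on $V_\ell$ and $g\wedge h$ kills $(x_j,y_j)$ for all $j\geq1$, then it kills $(x_0,y_0)$.

To prove (b), take a closed point of $\A^1_{\tilde F}$, with valuation $\nu$ and residue field $\kappa$, and choose a uniformizer. Let $\chi$ be a linear form on $\kappa^*/\ell$. Put $g=\nu\circ\phi$, and let $h(x)$ be the value of $\chi$ on the leading coefficient of $\phi x$. Up to sign, $(g\wedge h)(x,y)$ is the value of $\chi$ on the tame symbol of $\set{\phi x,\phi y}$. So all tame symbols of $\set{\phi x_0,\phi y_0}$ vanish. Milnor's exact sequence \cite[Theorem 2.3]{Mi} gives (b).
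\end{proof}

Write $(x_j,y_j)_{0\leq j\leq n}$ for the elements obtained for $\ell=2$, and $(x'_i,y'_i)_{0\leq i\leq m}$ for those obtained for $\ell=3$. Let $P=\on{Hom}(V_2,\mu_2)$, and let $\rho_j\colon P\to\bar E_2$ be evaluation at $(x_j,y_j)$. Let $\Lambda$ be the character group of $\bar E_3^{m+1}$, with its basis $X_0,Y_0,\dots,X_m,Y_m$. Let $u_1,\dots,u_r$ be a basis of the kernel of
\[\Lambda\to V_3,\qquad X_i\mapsto x_i',\quad Y_i\mapsto y_i'.\]
Denoting images in $\bar E_\ell$ by a bar, define
\begin{align*}
\Gamma_2&=\set{(g,(a_j),(b_s))\in P\times D(\tilde S_4)^n\times D(\tilde A_4)^r:\ \bar a_j=\rho_j(g),\ \bar b_s=\rho_0(g)},\\
\Gamma_3&=\set{((c_j),(h_i))\in D(\mu_3\wr S_3)^n\times E_3^m:\ \bar c_1=\dots=\bar c_n}.
\end{align*}
Both map to $H=S_3^n\times\mu_3^r$. For $\Gamma_2$, we use $D(\tilde S_4)\to S_4\to S_3$ and $D(\tilde A_4)\to A_4\to\mu_3$. For $\Gamma_3$, we use $D(\mu_3\wr S_3)\to S_3$ and the characters $u_s$ evaluated at $(\bar c_1,\bar h_1,\dots,\bar h_m)$. The map $\Gamma_\ell\to H$ is surjective, and its kernel is an $\ell$-group. Set
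\[\Gamma:=\Gamma_2\times_H\Gamma_3.\]
This is a solvable group whose order has no prime factor other than $2$ and $3$.

\begin{prop}\label{classone}
We have $\set{B\Gamma}=1$ in $R(1)$.
\end{prop}

\begin{proof}
Since $\set{x_0,y_0}\neq0$, the elements $x_0,y_0$ are independent. Thus $\rho_0$ is the projection of $P$ onto a direct factor. By Proposition \ref{gadgets},
\[\set{B\Gamma_2}=\int\rho_0^*d(\tilde A_4)^r\prod_{j=1}^n\rho_j^*d(\tilde S_4)=1,\qquad\set{B\Gamma_3}=\set{BE_3}^m\int d(\mu_3\wr S_3)^n=1.\]
Also $\set{BH}=1$. Apply Proposition \ref{coprime} to the kernels of $\Gamma\to\Gamma_2$ and $\Gamma\to\Gamma_3$.
\end{proof}

\section{Proof of Theorem \ref{thmB}}
We view torsors over a field $K\supset\C$ as homomorphisms from its absolute Galois group. A $\Gamma$-torsor determines $S_4$-torsors $\xi_1,\dots,\xi_n$ and $A_4$-torsors $\eta_1,\dots,\eta_r$. By Kummer theory, it also determines homomorphisms $\phi_2\colon V_2\to K^*/2$ and $\phi_3\colon\Lambda\to K^*/3$. Put
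\[\alpha=\set{\phi_3X_0,\phi_3Y_0}\in K_2(K)/3,\qquad\beta=\set{\phi_2x_0,\phi_2y_0}\in K_2(K)/2.\]
The definition of $\Gamma$ has the following consequences.
\begin{enumerate}
\item[(T1)] The quaternion algebra attached to $\xi_j$ by $S_4\subset\on{PGL}_2$ has class $\set{\phi_2x_j,\phi_2y_j}$. The one attached to $\eta_s$ has class $\beta$.
\item[(T2)] The $\mu_3$-torsor induced by $\eta_s$ has Kummer class $\phi_3u_s$.
\item[(T3)] $\set{\phi_3X_i,\phi_3Y_i}=0$ for $i\geq1$.
\item[(T4)] $\alpha$ vanishes over each field factor of the cubic resolvent algebra of $\xi_j$.
\end{enumerate}
For (T1), the obstruction to lifting a torsor from $\bar E_2\times\bar\Delta$ to $D(\Delta)$ is the sum of the two quaternion classes. For (T4), over such a field the image of the Galois group in $S_3$ fixes an index. Its action through $D(\mu_3\wr S_3)$ on the corresponding column of a matrix lifts the projective representation of $\bar E_3$.

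\begin{lemma}\label{special}
There is a $\Gamma$-torsor over $F$ with $\on{sp}(\alpha)\neq0$ and $\on{sp}(\beta)\neq0$.
\end{lemma}

\begin{proof}
We give its components. By Lemma \ref{symbols}(a), for $i\geq1$ the torsor $(x_i',y_i')$ has a lift $h_i$ to $E_3$. Take $c_j=\sigma\circ(x_0',y_0')$ for all $j$. The induced homomorphism to $S_3$ has image in $A_3$, so it has a lift $\chi$ to $\tilde S_4$. Let $g$ correspond to the inclusion $V_2\subset F^*/2$. Let $a_j$ be given by $\chi$ and a lift of $(x_j,y_j)$ to $E_2$, and let $b_s=\sigma\circ(x_0,y_0)$.

The two induced homomorphisms to $S_3^n$ agree, and both homomorphisms to $\mu_3^r$ are trivial. We obtain a $\Gamma$-torsor with $\alpha=\set{x_0',y_0'}$ and $\beta=\set{x_0,y_0}$.
\end{proof}

\begin{lemma}\label{lock}
Let $K$ be an admissible field with residue field $\tilde F(z)$. Consider a $\Gamma$-torsor over $K$ with $\on{sp}(\alpha)\neq0$ and $\on{sp}(\beta)\neq0$. Then both $\on{sp}(\alpha)$ and $\on{sp}(\beta)$ come from $\tilde F$.
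\end{lemma}

\begin{proof}
We may replace $K$ by its henselization. The wild inertia group is then a normal pro-$3$ subgroup of the Galois group. Finite extensions fixed by it have separable residue field extensions.

Since $\beta\neq0$, (T1) shows that the image of $\eta_s$ is not cyclic, because a cyclic subgroup of $\on{PGL}_2(\C)$ fixes a point of $\P^1$. The image is therefore the Klein group or $A_4$. Neither has a non-trivial normal $3$-subgroup, so $\eta_s$ kills wild inertia. By (T2), adjoining a cube root of $\phi_3u_s$ gives a separable residue field extension. In characteristic $3$, this forces $\on{sp}(\phi_3u_s)=1$. Hence $\on{sp}\circ\,\phi_3$ factors through $V_3$. By (T3) and Lemma \ref{symbols}(b), $\on{sp}(\alpha)$ comes from $\tilde F$.

In characteristic $3$, the map $d\log\colon K_2/3\to\Omega^2$ is injective \cite[Theorem 2.1]{BK}. Thus $\on{sp}(\alpha)$ stays non-zero in every separable extension of $\tilde K$. By (T4), $\xi_j$ does not kill wild inertia. Its image in $S_4$ has a non-trivial normal $3$-subgroup, so it is $C_3$ or $S_3$. It becomes cyclic over an extension of odd degree, and so the quaternion algebra of $\xi_j$ splits. By (T1), $\set{\phi_2x_j,\phi_2y_j}=0$ for all $j\geq1$. Lemma \ref{symbols}(b), applied to $\on{sp}\circ\,\phi_2$, shows that $\on{sp}(\beta)$ comes from $\tilde F$.
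\end{proof}

\begin{prop}\label{noline}
Let $U\subset\P^1_F$ be an open subset containing $0$ and $\infty$. There is no $\Gamma$-torsor over $U$ whose fibre at $0$ is the torsor of Lemma \ref{special} and whose fibre at $\infty$ is trivial.
\end{prop}

\begin{proof}
Suppose that there is one, and let $\alpha,\beta$ be the symbols of its generic fibre. Represent their four entries by elements of $F(t)$ which are units at $0$ and $\infty$.

For $s\in\Q$, consider the Gauss valuation $v_s(\sum a_it^i)=\min_i(v(a_i)+is)$ of $F(t)$. It is admissible. Its residue field is $\tilde F(z)$, where $z$ is the residue of $t/c$ for some $c\in\C$ with $v(c)=s$. Write $\on{sp}_s$ for the corresponding map. Let $\lambda^+$ and $\lambda^-$ be the specialization maps $K_2(\tilde F(z))/\ell\to K_2(\tilde F)/\ell$ given by leading coefficients at $z=0$ and $z=\infty$. Both restrict to the identity of $K_2(\tilde F)/\ell$. On a polynomial $\sum a_it^i$, the composite $\lambda^+\on{sp}_s$ gives $\on{sp}(a_i)$ for the least index $i$ attaining the minimum. The composite $\lambda^-\on{sp}_s$ does the same with the greatest index.

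Choose rational numbers $s_1<\dots<s_N$ which include every $s$ where the minimum is attained more than once, for some numerator or denominator of the four entries. On each complementary interval the minimizing indices are constant. So for $\delta\in\set{\alpha,\beta}$ we have
\[\lambda^+\on{sp}_{s_N}\delta=\on{sp}(\delta(0)),\qquad\lambda^+\on{sp}_{s_k}\delta=\lambda^-\on{sp}_{s_{k+1}}\delta,\qquad\lambda^-\on{sp}_{s_1}\delta=\on{sp}(\delta(\infty))=0.\]
If $\lambda^+\on{sp}_{s_k}\alpha$ and $\lambda^+\on{sp}_{s_k}\beta$ are both non-zero, then Lemma \ref{lock} applies to $v_{s_k}$. It gives $\lambda^-\on{sp}_{s_k}\delta=\lambda^+\on{sp}_{s_k}\delta$ for both symbols. By descending induction on $k$, we reach $\lambda^-\on{sp}_{s_1}\alpha=\on{sp}(\alpha(0))\neq0$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
By Proposition \ref{classone} and Lemma \ref{torsion}, some power $G=\Gamma^N$ satisfies $\set{BG}=\set{B\Gamma}^N=1$ in $\KS$.

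Suppose that $BG$ is retract rational. Then the identity of some dense open subset $B\subset V/G$ factors through an open subset $B'$ of an affine space. After shrinking, we may assume that $V\to V/G$ is a $G$-torsor over $B$. By Hilbert's Theorem 90, every $G$-torsor over the infinite field $F$ is its fibre at some point of $B(F)$. It is therefore a fibre of the pull-back to $B'$.

Take the trivial torsor, and the torsor induced from that of Lemma \ref{special} by the first inclusion $\Gamma\to G$. Join the corresponding points of $B'(F)$ by a line, and push the torsor forward along the first projection $G\to\Gamma$. After a change of coordinate on the line, this contradicts Proposition \ref{noline}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BL} E.~Becerra, E.~Lupercio, \emph{Additive torsion in the Grothendieck ring of varieties}, arXiv:2612.41640.
\bibitem{Be} D.~Bergh, \emph{Functorial destackification of tame stacks with abelian stabilisers}, Compos. Math. 153 (2017).
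\bibitem{BLS} D.~Bergh, V.~Lunts, O.~Schn\"urer, \emph{Geometricity for derived categories of algebraic stacks}, Selecta Math. 22 (2016).
\bibitem{BR} D.~Bergh, D.~Rydh, \emph{Functorial destackification and weak factorization of orbifolds}, arXiv:1905.00872.
\bibitem{BS} D.~Bergh, O.~Schn\"urer, \emph{Conservative descent for semi-orthogonal decompositions}, Adv. Math. 360 (2020).
\bibitem{Bi} F.~Bittner, \emph{The universal Euler characteristic for varieties of characteristic zero}, Compos. Math. 140 (2004).
\bibitem{BK} S.~Bloch, K.~Kato, \emph{$p$-adic \'etale cohomology}, Publ. Math. IH\'ES 63 (1986).
\bibitem{BT} F.~Bogomolov, Yu.~Tschinkel, \emph{Universal spaces for unramified Galois cohomology}, in: Brauer groups and obstruction problems, Birkh\"auser, 2017.
\bibitem{CTO} J.-L.~Colliot-Th\'el\`ene, M.~Ojanguren, \emph{Vari\'et\'es unirationnelles non rationnelles: au-del\`a de l'exemple d'Artin et Mumford}, Invent. Math. 97 (1989).
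\bibitem{CTV} J.-L.~Colliot-Th\'el\`ene, C.~Voisin, \emph{Cohomologie non ramifi\'ee et conjecture de Hodge enti\`ere}, Duke Math. J. 161 (2012).
\bibitem{CR} C.~Curtis, I.~Reiner, \emph{Methods of representation theory}, Vol.~II, Wiley, 1987.
\bibitem{DL} S.~Dai, M.~Levine, \emph{Connective algebraic $K$-theory}, J. K-Theory 13 (2014).
\bibitem{E1} T.~Ekedahl, \emph{The Grothendieck group of algebraic stacks}, arXiv:0903.3143.
\bibitem{E2} T.~Ekedahl, \emph{A geometric invariant of a finite group}, arXiv:0903.3148.
\bibitem{FL} E.~Fiammengo, M.~L\"uders, \emph{Stably $\A^1$-connected varieties that are not $\A^1$-connected}, arXiv:2612.25123.
\bibitem{Fu} W.~Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.
\bibitem{Ga} Ganz, \emph{Square-zero classes of infinite order in the dimension completion of the Grothendieck ring of varieties}, preprint, Hexagon 2612.05881v1 (2026).
\bibitem{IU} A.~Ishii, K.~Ueda, \emph{The special McKay correspondence and exceptional collections}, Tohoku Math. J. 67 (2015).
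\bibitem{Ja} H.~Jacobinski, \emph{Genera and decompositions of lattices over orders}, Acta Math. 121 (1968).
\bibitem{Ki} S.~Kimura, \emph{Surjectivity of the cycle map for Chow motives}, in: Motives and algebraic cycles, Fields Inst. Commun. 56, 2009.
\bibitem{Ma} I.~Martino, \emph{The Ekedahl invariants for finite groups}, J. Pure Appl. Algebra 220 (2016).
\bibitem{Mi} J.~Milnor, \emph{Algebraic $K$-theory and quadratic forms}, Invent. Math. 9 (1970).
\bibitem{Ot} J.~C.~Ottem, \emph{A remark on cohomological and Chow decompositions of the diagonal}, arXiv:2611.31152.
\bibitem{Pe} E.~Peyre, \emph{Unramified cohomology of degree 3 and Noether's problem}, Invent. Math. 171 (2008).
\bibitem{Sa} D.~Saltman, \emph{Noether's problem over an algebraically closed field}, Invent. Math. 77 (1984).
\bibitem{Sc} F.~Scavia, \emph{Motivic classes of classifying stacks of finite groups and unramified cohomology}, arXiv:2003.06995.
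\bibitem{Tp} A.~Topaz, \emph{Commuting-liftable subgroups of Galois groups II}, J. Reine Angew. Math. 730 (2017).
\bibitem{To} B.~Totaro, \emph{The motive of a classifying space}, Geom. Topol. 20 (2016).
\bibitem{Voe} V.~Voevodsky, \emph{On motivic cohomology with $\Z/l$-coefficients}, Ann. of Math. 174 (2011).
\bibitem{Voi} C.~Voisin, \emph{Degree 4 unramified cohomology with finite coefficients and torsion codimension 3 cycles}, in: Geometry and arithmetic, EMS, 2012.
\end{thebibliography}

\end{document}
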